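\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont}{\thesubsubsection}{0pt}{}[.]

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Yon}{\mathbb{Y}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Cgo}{\mathfrak{C}}
\newcommand{\Tgo}{\mathfrak{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newcommand{\block}[1]{\par\subsubsection{} #1\bigskip}
\newcommand{\blockn}[1]{\par #1\bigskip}
\newcommand{\stmt}[2]{\par\medskip\textbf{#1 : }{\itshape #2}\par\medskip}
\newcommand{\Th}[1]{\stmt{Theorem}{#1}}
\newcommand{\Prop}[1]{\stmt{Proposition}{#1}}
\newcommand{\Lem}[1]{\stmt{Lemma}{#1}}
\newcommand{\Cor}[1]{\stmt{Corollary}{#1}}
\newcommand{\Def}[1]{\stmt{Definition}{#1}}
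\newcommand{\Dem}[1]{\par\textbf{Proof : }\par #1 $\square$\par\medskip}

\begin{document}

\title{Intrinsic completeness for $C^*$-categories and a Gelfand duality for locally compact groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a duality between locally compact groupoids, up to Morita equivalence, and a class of symmetric monoidal $C^*$-categories given by explicit axioms. A groupoid is sent to its category of equivariant Hilbert bundles. No properness is required, and every second countable Hausdorff groupoid with a Haar system is covered. Morphisms of groupoids correspond to non-degenerate tensor functors, on which no continuity condition has to be imposed.

We also answer Henry's question of whether completeness of a $C^*$-category is a property or a structure. In general it is a structure: the category of Hilbert $A$-modules has a unique complete structure if and only if $A$ has no ``removable'' pure state. Uniqueness holds for separable $A$, fails for infinite dimensional von Neumann algebras, and is independent of ZFC for $\ell^\infty/c_0$. In the presence of a tensor product, on the other hand, countable completeness is a property.
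\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{Keywords.} complete $C^*$-categories, locally compact groupoids, Tannaka duality, Hilbert modules}
\footnotetext{\emph{2020 Mathematics Subject Classification.} 46M15, 22A22, 46L08, 18M40}
\renewcommand{\thefootnote}{\arabic{footnote}}

\tableofcontents

\section{Introduction}

\blockn{A leaf space or an orbit space can be described by a groupoid (or by the topos or stack it presents), and also by an operator algebra. The programme pursued by S.~Henry in \cite{Hcomplete,Htoward} compares the two descriptions through an intermediate object, the $C^*$-category of equivariant fields of Hilbert spaces. He shows in \cite{Htoward} that a boolean locally separated topos can be recovered from this category and its tensor product. He conjectures there that this is part of a Gelfand duality between geometric objects and some class of symmetric monoidal $C^*$-categories.

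The notion of completeness of \cite{Hcomplete} was designed as the first step beyond the boolean case. It is defined as an extra structure on a $C^*$-category, and it was left open whether the category determines it. The present paper answers this question, and proves a duality of the conjectured kind for locally compact groupoids.}

\blockn{For groups a great deal is known. Tatsuuma \cite{Tatsuuma} recovers a locally compact group from the forgetful functor on its unitary representations, and Takesaki \cite{Takesaki} characterizes the corresponding Hopf--von Neumann algebras. For compact groups, Doplicher and Roberts \cite{DR} characterize the category itself. For topological groupoids the closest results we know are those of Trentinaglia \cite{Tr1,Tr2}, who reconstructs proper groupoids from their forgetful functor, and of Vasselli \cite{Vasselli} on rigid categories with non-simple unit.

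Completeness is well understood for $W^*$-categories \cite{GLR,FW,HNP}. For $C^*$-categories, the treatments in \cite{AV,PM} rely on compact operators or on a strict topology, which are again additional data.}

\blockn{Our results are the following.

\begin{itemize}
\item \emph{The duality} (theorem \ref{main}). Let $\Hcal(G)$ be the tensor category of countably generated Hilbert bundles over a groupoid $G$. We characterize the categories of this form: they are the countably complete ones that have a fibre functor, together with an object that satisfies Fell's absorption principle for it, has full support, and along which descent is effective. The axioms say nothing about a space of arrows, whose local compactness is a conclusion. Moreover, non-degenerate tensor functors $\Hcal(G)\to\Hcal(G')$ are the same thing as generalized morphisms $G'\to G$. In particular the bare tensor category $\Hcal(G)$ determines $G$ up to Morita equivalence.

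\item \emph{Completeness is a property where the duality needs it} (theorems \ref{unique} and \ref{autocont}). A tensor category has at most one countably complete structure compatible with its tensor product, and every functor into a category $\Hcal(G)$ is continuous.

\item \emph{Completeness is not a property in general} (theorem \ref{dichotomy}). We determine exactly the $C^*$-algebras whose category of Hilbert modules has a unique structure satisfying all the axioms of \cite{Hcomplete}. The obstruction is a pure state that behaves like a point $p$ of a compact space $X$ with $\beta(X\setminus\{p\})=X$.
\end{itemize}}

\blockn{Several ideas come from earlier work. We obtain the groupoid as the spectrum of an algebra of coefficients, as Baaj and Skandalis \cite{BS} do for commutative multiplicative unitaries. Absorbing objects in tensor categories were studied by Pinzari and Roberts \cite{PR}. Our descent axiom is a version of the description by multipliers suggested in \cite{Htoward}, written with involutions in the spirit of \cite{ACM}. Automatic continuity comes from the automatic normality of separable representations \cite{FF}.

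There are three limitations. The existence of a fibre functor is one of our axioms, as in the definition of a Tannakian category \cite{Deligne}; we do not derive it, as Doplicher and Roberts do in the rigid case. We treat Hausdorff locally compact groupoids and not arbitrary toposes, and the arguments are not constructive. Finally, uniqueness in the monoidal case is proved only for countably generated modules, which is all that the duality uses.

Sections \ref{secmod} and \ref{secgpd} both depend on section \ref{seccomp}, but not on each other.}

\subsection{General preliminaries}

\blockn{We work in ZFC. All $C^*$-categories are unital, and all functors between them are unital $*$-functors. Inner products are linear in the second variable, and $\xi^*$ denotes the map $\scal{\xi}{-}$.

A \emph{tensor category} is an essentially small symmetric monoidal $C^*$-category with unitary constraints. Its unit is $\one$ and its symmetry is $\tau$; the other constraints are omitted. A \emph{tensor functor} is a strong symmetric monoidal functor with unitary constraints. Isomorphisms of tensor functors are unitary monoidal natural transformations.}

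\blockn{We use Kadison's transitivity theorem and the basic theory of hereditary subalgebras and open projections \cite{Pedersen} freely. One consequence is needed several times. If $E$ is a proper closed submodule of a Hilbert $A$-module $F$, then $E\otimes_\pi H_\pi\neq F\otimes_\pi H_\pi$ for some irreducible representation $\pi$ of $A$, because some pure state of $K(F)$ vanishes on $K(E)$. For $A=C_0(X)$ this says that density can be checked in the fibres.}

\section{Countable completeness}
\label{seccomp}

\subsection{Complete and $\sigma$-complete structures}

\block{\label{defcomplete}We refer to \cite[section 2]{Hcomplete} for Hilbert modules over a $C^*$-category $\Cgo$. The module represented by an object $Z$ is $\Yon(Z)=\Cgo(-,Z)$, and $\Yon(Z)^\infty$ is the Hilbert sum of countably many copies of it. A module is small if it has a set of generators.

Let $L$ be a functor from small Hilbert $\Cgo$-modules to $\Cgo$, with a natural unitary $L\circ\Yon\simeq\mathrm{Id}$. An element $h\in H(Z)$ is an operator $\Yon(Z)\to H$. It therefore gives a morphism $Z\to LH$, which we still denote by $h$. This embeds $H$ isometrically in $\Yon(LH)$, and $L(f)h=f(h)$ for every operator $f$.

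\Def{$L$ is a complete structure if the following hold.
\begin{itemize}
\item[(C1)] A morphism $\lambda$ with source $LH$ such that $\lambda h=0$ for all $h\in H$ is zero.
\item[(C4)] If $f:H\to\Yon(LH')$ and $g:H'\to\Yon(LH)$ are bounded natural linear maps with $f(h)^*h'=h^*g(h')$, there is a morphism $T:LH\to LH'$ with $Th=f(h)$ for all $h\in H$.
\end{itemize}
A $\sigma$-complete structure is a functor $L$ as above, defined only on countably generated modules, which satisfies (C1).

Two structures $L,L'$ are equivalent if for each $H$ there is a unitary $LH\to L'H$ sending every $h\in H$ to $h$.}

The names of the conditions are those of \cite[section 3]{Hcomplete}, where it is shown that they imply the two remaining ones, (C2) and (C3). The unitaries in an equivalence are unique and natural by (C1).}

\block{\Def{Let $\Cgo$ have a $\sigma$-complete structure. A family of morphisms $h_i:Z_i\to Z$ spans $Z$ if the submodule $H\subset\Yon(Z)$ that it generates is countably generated, and there is a unitary $LH\to Z$ sending every $h\in H$ to $h$.

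A functor is continuous if it preserves spanning families. A $\sigma$-complete structure on a tensor category is compatible if all the functors $-\otimes E$ are continuous.}

By (C1), a morphism with source $Z$ is determined by its composites with a spanning family.

The basic example is the category of Hilbert modules over a $C^*$-algebra. Its \emph{standard structure} takes for $LH$ the completed span of symbols $hz$, for $h\in H(Z)$ and $z\in Z$, with
\[ \scal{hz}{h'z'}=\scal{z}{\scal{h}{h'}z'}. \]
This is a complete structure \cite[section 3.3]{Hcomplete}. For $B$ $\sigma$-unital, it restricts to a $\sigma$-complete structure on the category $\Hcal_\sigma B$ of countably generated Hilbert $B$-modules. There, a countable family spans $Z$ exactly when its ranges are total in $Z$.}

\block{\label{stab}We need the following form of Kasparov's stabilization argument.

\Lem{Let $H\subset\Yon(Z)$ be a countably generated submodule. There are self-adjoint $d_n\in H(Z)$ such that $V:h\mapsto(d_nh)_n$ is an adjointable isometry $H\to\Yon(Z)^\infty$.}

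\Dem{Take generators $h_n$ of norm at most $1$ and put $k=\sum_{n\geqslant1}2^{-n}h_nh_n^*\in H(Z)$. Since $h_nh_n^*\leqslant 2^nk$, we have $k^{1/j}h\to h$ for $h=h_n$, and hence for all $h\in H$. Let $(f_n^2)$ be a locally finite partition of unity on $(0,1]$ by compactly supported continuous functions, and put $d_n=f_n(k)$. Then $\sum d_n^2h=h$ in norm for all $h\in H$. So $V$ is an isometry, with adjoint $(a_n)\mapsto\sum d_na_n$.}}

\subsection{Uniqueness and automatic continuity}

\block{\label{unique}\Th{Any two compatible $\sigma$-complete structures on a tensor category are equivalent.}

\Dem{Let $L,L'$ be two such structures. Put $N=L(\Yon(\one)^\infty)$ and $N'=L'(\Yon(\one)^\infty)$, with their canonical isometries $i_n:\one\to N$ and $i'_n:\one\to N'$. We compare $N$ and $N'$ by embedding both as the diagonal of $N\otimes N'$.

The isometries $i_n\otimes1:N'\to N\otimes N'$ have orthogonal ranges and span for $L$. Hence $N\otimes N'=L(\Yon(N')^\infty)$. Applying $L$ to the operator $(a_n)\mapsto(i'_na_n)$ from $\Yon(\one)^\infty$ to $\Yon(N')^\infty$ gives $u:N\to N\otimes N'$ with
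\[ ui_n=i_n\otimes i'_n,\qquad u^*(i_n\otimes i'_n)=i_n. \]
In the same way $L'$ gives $u':N'\to N\otimes N'$ with $u'i'_n=i_n\otimes i'_n$ and $u'^*(i_n\otimes i'_n)=i'_n$. Then $w=u'^*u$ satisfies $wi_n=i'_n$ and $w^*i'_n=i_n$.

Now let $H$ be countably generated, put $Z=LH$, and let $V:H\to\Yon(Z)^\infty$ be given by lemma \ref{stab}. By compatibility, $L(\Yon(Z)^\infty)=Z\otimes N$ and $L'(\Yon(Z)^\infty)=Z\otimes N'$. The morphism $1\otimes w$ and its adjoint fix the generators of $\Yon(Z)^\infty$, and hence all its elements. So
\[ U=L'(V)^*(1\otimes w)L(V):LH\to L'H \]
satisfies $Uh=h$ and $U^*h=h$ for all $h\in H$. It is unitary by (C1).}

From now on, a tensor category is called \emph{$\sigma$-complete} if it admits a compatible $\sigma$-complete structure.}

\block{\label{autocont}\Th{Let $\Cgo$ have a $\sigma$-complete structure. Every functor from $\Cgo$ to separable Hilbert spaces is continuous. So is every functor from $\Cgo$ to $\Hcal_\sigma B$, if $B$ is separable, or is commutative and $\sigma$-unital.}

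\Dem{Let $F$ take values in separable Hilbert spaces, and let $H\subset\Yon(Z)$ span $Z$. Put $Z^\infty=L(\Yon(Z)^\infty)$, with its isometries $i_n:Z\to Z^\infty$. The algebra $B(\ell^2)$ acts unitally on $\Yon(Z)^\infty$, and hence on the separable Hilbert space $F(Z^\infty)$.

The Calkin algebra is simple and contains uncountably many orthogonal non-zero projections, so it has no non-zero separable representation. Therefore $K(\ell^2)$ acts non-degenerately on $F(Z^\infty)$, that is, $\sum F(i_ni_n^*)=1$ strongly. Compressing by the isometry $F(L(V))$ of lemma \ref{stab} gives $\sum F(d_n)^2=1$ strongly. Since $d_n\in H$, the ranges of the $F(h)$ are total in $F(Z)$.

For the second claim, compose with $-\otimes_\pi H_\pi$ for each irreducible representation $\pi$ of $B$. These functors take values in separable Hilbert spaces, and together they detect density.}}

\block{The Eilenberg--Watts theorem (see \cite{PM}) therefore needs no continuity hypothesis in the separable case.

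\Cor{If $A$ and $B$ are separable, every functor $F:\Hcal_\sigma A\to\Hcal_\sigma B$ is unitarily isomorphic to $-\otimes_AF(A)$.}

\Dem{The elements $\eta\in E$, seen as operators $A\to E$, span $E$. So the natural isometry $\eta\otimes v\mapsto F(\eta)v$ has dense range.}}

\section{Complete structures on categories of Hilbert modules}
\label{secmod}

\blockn{In this section $A$ is any $C^*$-algebra, $\Hcal A$ is the category of all Hilbert $A$-modules, and $L$ is its standard structure.}

\subsection{Removable pure states}

\block{Let $\varphi$ be a pure state of $A$, with GNS triple $(\pi,H_\pi,\Omega)$ and support projection $e\in A^{**}$. For a finite dimensional subspace $V\subset H_\pi$ put
\[ J_V=\{a\in A\mid\pi(a)^*V=0\},\qquad J=J_{\C\Omega}. \]
These are closed right ideals, and $J$ is weak$^*$ dense in $(1-e)A^{**}$. As $e$ is a minimal projection, a self-adjoint $m\in A^{**}$ with $mJ=0$ is a real multiple of $e$. Recall that $m\in A^{**}$ is a \emph{quasi-multiplier} if $AmA\subset A$. For unital $A$ this just means $m\in A$.

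\Def{$\varphi$ is removable if $e\notin A$ and, for every self-adjoint $m\in A^{**}$ with $mJ\subset A$, there is a real number $\lambda$ such that $m+\lambda e$ is a quasi-multiplier.}}

\block{\label{examples}\Prop{\begin{enumerate}
\item A point $p$ of a compact space $X$ is removable for $C(X)$ if and only if it is not isolated and every bounded continuous function on $X\setminus\{p\}$ extends continuously to $X$.
\item A separable $C^*$-algebra has no removable pure state.
\item Every infinite dimensional von Neumann algebra has a removable pure state.
\end{enumerate}}

\Dem{1. Here $e\in A$ means that $p$ is isolated. The elements $m$ with $mJ\subset A$ are, modulo $\C e$, the bounded continuous functions on $X\setminus\{p\}$.

2. Suppose $e\notin A$. Choose $0\leqslant b_0\leqslant1$ in $A$ with $b_0e=e$, and a strictly positive contraction $k$ of $J\cap J^*$. Put $b=b_0^{1/2}(1-k)b_0^{1/2}$. A state with value $1$ on $b$ has value $1$ on $b_0$ and vanishes on $k$, so it is $\varphi$. Thus $e$ is the spectral projection of $b$ at $1$. It follows that $1$ is not isolated in the spectrum of $b$, and that $J$ is the closure of $(1-b)A$.

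Let $f$ be a bounded real function on $[0,1]$, continuous on $[0,1)$, with no limit at $1$ along the spectrum of $b$. Then $m=f(b)$ satisfies $mJ\subset A$. But $b(m+\lambda e)b$ is a function of $b$ that is discontinuous on the spectrum. So it does not lie in $C^*(b)=A\cap C^*(b)^{**}$, and hence not in $A$.

3. Take an infinite sequence of orthogonal non-zero projections $p_n$. The states with value $1$ on $\sum p_n$ and $0$ on each $p_n$ form a non-empty compact face. Let $\varphi$ be an extreme point of it. This is a pure state that is not normal, so $e\notin A$. Let $\nu:A^{**}\to A$ be the normal homomorphism extending the identity. If $m$ is self-adjoint and $mJ\subset A$, then $mj=\nu(mj)=\nu(m)j$ for $j\in J$. So $\nu(m)=m+\lambda e$ for some real $\lambda$.}}

\subsection{The uniqueness criterion}

\block{\label{dir1}\Prop{If $\Hcal A$ has a complete structure $L'$ that is not equivalent to $L$, then $A$ has a removable pure state.}

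\Dem{For a small module $H$, the ranges of the elements of $H$ span a closed submodule of $F=L'H$, which we identify with $E=LH$. If $x\in F$ is orthogonal to $E$, the operator $x^*:F\to A$ vanishes on $H$. So $E^\perp=0$ by (C1). By hypothesis we can choose $H$ with $E\neq F$.

There are then an irreducible representation $\pi$ and a unit vector $\zeta\in F\otimes_\pi H_\pi$ orthogonal to $E\otimes_\pi H_\pi$. Fix a unit vector $\Omega\in H_\pi$, and let $\varphi,e,J$ be associated with it. By Kadison's theorem, some self-adjoint element of $K(F\oplus A)$ exchanges $\Omega$ and $\zeta$. Its corner $x\in F$ satisfies $x\otimes\Omega=\zeta$ and $x^*\zeta=\Omega$. Put $b=\scal{x}{x}$. Then
\[ be=e,\qquad(1-b)A\subset J,\qquad bJ\subset J,\qquad\scal{x}{E}\subset J. \]
If $e$ were in $A$, then $xe$ would be a non-zero element orthogonal to $E$. So $e\notin A$.

Let $m\in A^{**}$ be self-adjoint with $mJ\subset A$. For $h\in H(Z)$ define
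\[ f(h):Z\to F,\qquad z\mapsto x\cdot\big(m\scal{x}{hz}\big). \]
This is a compact operator. Indeed, put $w=h^*x$. Then $u_n=\scal{w}{w}^{1/n}$ lies in $J$ and $wu_n\to w$, so $f(h)$ is the norm limit of the rank one operators $z\mapsto x(mu_n)\scal{w}{z}$. The map $f$ is bounded and natural, and $f(h)^*h'=h^*f(h')$. By (C4) there is an operator $T$ on $F$ with $Ty=x\cdot(m\scal{x}{y})$ for $y\in E$. It is symmetric on $E$, hence self-adjoint because $E^\perp=0$.

For $j\in J$ and $y\in E$ we have
\[ \scal{y}{T(xj)}=\scal{Ty}{xj}=\scal{y}{x}\,mbj. \]
So $T(xj)=x\cdot(mbj)$. The self-adjoint element $t=\scal{x}{Tx}\in A$ therefore satisfies $(t-bmb)J=0$, and $t=bmb+\lambda e$ for some real $\lambda$. Put $m'=m+\lambda e$. Then $bm'b=t\in A$ and $m'J\subset A$. For $a,a'\in A$, each term of
\[ a'm'a=a'm'(1-b)a+a'(1-b)m'ba+a'bm'ba \]
is in $A$. Thus $\varphi$ is removable.}}

\block{\label{extension}For the converse, fix a removable pure state $\varphi$. Let $z$ be the central support of $e$, so that $zA^{**}\simeq B(H_\pi)$, and put $M=(1-z)A^{**}$. The image of each $J_V$ is weak$^*$ dense in $M$.

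\Lem{The map $A\to M$ is injective. Regarding $A$ as a subalgebra of $M$, if $m\in M$ satisfies $mJ_V\subset A$ and $m^*J_{V'}\subset A$ for some finite dimensional $V,V'$, then $AmA\subset A$.}

\Dem{If the kernel $I$ is non-zero, then $I^{**}=zA^{**}$ is of type I. So $I$ is a type I $C^*$-algebra \cite[6.8]{Pedersen}, and $\pi(I)$ contains the compact operators. This gives $e\in I\subset A$, a contradiction.

Replacing $V$ and $V'$ by their sum, we may assume $V=V'$. Suppose first that $V=\C\Omega$. Taking real and imaginary parts, we may assume $m=m^*$. Let $f:J\to A$ be multiplication by $m$. Let $m_1\in A^{**}$ be a weak$^*$ cluster point of $f(u_\alpha)$, where $(u_\alpha)$ is an approximate unit of $J\cap J^*$. Then $f(j)=m_1j$ for $j\in J$, and $(1-e)m_1(1-e)$ is self-adjoint. Hence
\[ \tilde m=m_1(1-e)+(1-e)m_1^*e \]
is self-adjoint and satisfies $\tilde mj=f(j)$. Some $\tilde m+\lambda e$ is then a quasi-multiplier, and its image in $M$ is $m$.

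In general, let $(\Omega_i)$ be an orthonormal basis of $V$. Choose $a_i,a'_i\in A$ with $\pi(a_i)^*\Omega_k=\delta_{ik}\Omega$ and $\pi(a'_i)^*\Omega=\Omega_i$. Then $a_iJ\subset J_V$, so the first case gives $Aa_i^*ma_kA\subset A$. The element $q=\sum a_ia'_i$ satisfies $(1-q)A\subset J_V$. So for $a,c\in A$, each term of
\[ c^*ma=c^*m(1-q)a+((1-q)c)^*mqa+(qc)^*mqa \]
is in $A$.}}

\block{\label{closure}For a Hilbert $A$-module $E$, let $\overline E\supset E$ be the self-dual completion of the Hilbert $M$-module $E\otimes_AM$. By \cite{Paschke}, $E^\perp=0$ in $\overline E$. Moreover a bounded $A$-linear map $f$ from $E$ to a Hilbert $A$-module contained in $\overline{E'}$ extends uniquely to an adjointable map $\overline f:\overline E\to\overline{E'}$.

Let $E^\vee$ be the set of $w$ in the norm closure of $\overline EA$ such that $\scal{E}{w}\subset A$. Call a closed $A$-submodule $S\subset E^\vee$ \emph{saturated} if it contains every $w\in E^\vee$ such that $wJ_V\subset S$ for some $V$. Let $\widehat E$ be the smallest saturated submodule containing $E$.

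\Lem{\begin{enumerate}
\item $\scal{\widehat E}{\widehat E}\subset A$, so that $\widehat E$ is a Hilbert $A$-module.
\item If $f:E\to\widehat{E'}$ and $g:E'\to\widehat E$ are bounded $A$-linear maps with $\scal{fy}{y'}=\scal{y}{gy'}$, then $\overline f(\widehat E)\subset\widehat{E'}$.
\end{enumerate}}

\Dem{1. The set $S=\{w\in E^\vee\mid\scal{w}{\widehat E}\subset A\}$ is a closed submodule containing $E$. It suffices to show that it is saturated. Let $w\in E^\vee$ with $wJ_V\subset S$, and put
\[ S_w=\{u\in\widehat E\mid\scal{w}{u}\in A\}. \]
This is again a closed submodule containing $E$. Suppose that $u\in E^\vee$ and $uJ_{V'}\subset S_w$. Then $u\in\widehat E$. The element $m=\scal{w}{u}$ satisfies $mJ_{V'}\subset A$ and $m^*J_V=\scal{u}{wJ_V}\subset A$. So $AmA\subset A$ by lemma \ref{extension}. As $w$ and $u$ lie in the closure of $\overline EA$, we get $m\in A$. Thus $S_w$ is saturated. Hence $S_w=\widehat E$, which means that $w\in S$.

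2. For $w\in\widehat E$ and $y'\in E'$, we have $\scal{y'}{\overline fw}=\scal{gy'}{w}\in A$ by the first part. So $\overline f(\widehat E)\subset E'^\vee$. The closed submodule $\{w\in\widehat E\mid\overline fw\in\widehat{E'}\}$ is therefore saturated, and it contains $E$.}}

\block{\label{dir2}\Prop{If $A$ has a removable pure state, then $\Hcal A$ has a complete structure that is not equivalent to $L$.}

\Dem{For a small module $H$, put $E=LH$ and
\[ L'H=\{w\in\widehat E\mid\overline{h^*}\,w\in Z\text{ for all }Z\text{ and all }h\in H(Z)\}. \]
This is a Hilbert $A$-module containing $E$, and each $h\in H(Z)$ is an adjointable map $Z\to L'H$. If $H=\Yon(Z)$, taking $h=1_Z$ shows that $L'H=Z$. If an operator $\lambda$ on $L'H$ vanishes on $H$, the range of $\lambda^*$ is orthogonal to $E$, so $\lambda=0$. This is (C1).

Let $f,g$ be as in (C4) for $L'$, and put $E'=LH'$. One has $f(h)^*f(h)\leqslant\|f\|^2h^*h$ by \cite[section 2.4]{Hcomplete}. So $hz\mapsto f(h)z$ defines a bounded $A$-linear map $f_0:E\to\widehat{E'}$. Define $g_0$ in the same way. By lemma \ref{closure}, $\overline{f_0}$ maps $L'H$ into $\widehat{E'}$. For $w\in L'H$ and $h'\in H'(Z)$ we have
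\[ \overline{h'^*}\,\overline{f_0}\,w=g(h')^*w\in Z, \]
because $g(h'):Z\to L'H$ is adjointable. So $\overline{f_0}$ maps $L'H$ to $L'H'$, and by symmetry its adjoint $\overline{g_0}$ maps $L'H'$ to $L'H$. This proves (C4). Applied to an operator $H\to H'$ and its adjoint, it also defines $L'$ on morphisms, and functoriality follows from (C1).

Finally let $H=K(-,J)$ be the module of compact operators into $J$. Then $E=J$ and $\overline E=M$. Every $a\in A$ lies in $E^\vee$, and $aJ_V\subset J$ for $V=\C\pi(a)^*\Omega$. So $A\subset\widehat E$. For compact $h:Z\to J$ we have $\overline{h^*}a\in Z$, as one sees on rank one operators. Hence $L'H\supset A\neq J$. The ranges of the elements of $H$ are thus not total in $L'H$, whereas they are total in $LH$.}}

\block{\label{dichotomy}Propositions \ref{examples}, \ref{dir1} and \ref{dir2} give the answer to the question of \cite{Hcomplete}.

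\Th{The $C^*$-category $\Hcal A$ has a unique complete structure, up to equivalence, if and only if $A$ has no removable pure state. In particular:
\begin{enumerate}
\item the structure is unique if $A$ is separable;
\item it is not unique if $A$ is an infinite dimensional von Neumann algebra;
\item for $A=\ell^\infty/c_0$, uniqueness is independent of ZFC (if ZFC is consistent).
\end{enumerate}}

\Dem{Only the last point remains. Put $X=\beta\N\setminus\N$. Under the continuum hypothesis $\beta(X\setminus\{p\})\neq X$ for every $p\in X$, while it is consistent with ZFC that $\beta(X\setminus\{p\})=X$ for every $p\in X$; see \cite{FG,DKM}. As $X$ has no isolated point, proposition \ref{examples} applies.}}

\section{Hilbert bundles over groupoids}
\label{secgpd}

\blockn{From now on a \emph{space} is a $\sigma$-compact locally compact Hausdorff space. A \emph{groupoid} is a topological groupoid $G$ whose underlying space is of this kind and whose range map $r$ is open. We write $X$ for its unit space, $s$ for its source map, and $G^x=r^{-1}(x)$. A space is regarded as a groupoid with only units.}

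\subsection{The tensor category of Hilbert bundles}

\block{A \emph{Hilbert bundle over $G$} is a countably generated Hilbert $C_0(X)$-module $E$, seen as a continuous field $(E_x)$, with an action of $G$ by unitaries $g:E_{s(g)}\to E_{r(g)}$. The coefficients $g\mapsto\scal{\xi(r(g))}{g\eta(s(g))}$ are required to be continuous. Hilbert bundles and equivariant adjointable operators form a tensor category $\Hcal(G)$.

This category is $\sigma$-complete. One applies the standard structure to the underlying modules, and lets $G$ act by $g(hz)=h(gz)$. A countable family spans exactly when its ranges are total in every fibre. By theorem \ref{autocont}, every functor from a $\sigma$-complete tensor category to $\Hcal(G)$ is continuous.}

\block{\label{cover}Let $R$ be an object of a tensor category $\Tgo$. An \emph{$R$-descent datum} is an object $Z$ with a self-adjoint unitary $\theta$ of $Z\otimes R$ such that, on $Z\otimes R\otimes R$,
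\[ \theta_{12}\tau_{23}\theta_{12}=\tau_{23}\theta_{12}\tau_{23}. \]
A morphism of descent data is a morphism $S:Z\to Z'$ with $(S\otimes1)\theta=\theta'(S\otimes1)$.

\Def{$R$ is a cover if the functor $E\mapsto(E\otimes R,1\otimes\tau)$ is an equivalence from $\Tgo$ to the category of $R$-descent data. A tensor functor is non-degenerate if it sends covers to covers.}

\Lem{An object $R$ of $\Hcal(G)$ is a cover if and only if all its fibres are non-zero.}

\Dem{The set $U=\{x\mid R_x\neq0\}$ is open, invariant and $\sigma$-compact. The objects $C_0(U)$ and $\one$ give isomorphic descent data. So $U=X$ if $R$ is a cover.

Conversely, assume $U=X$ and let $(Z,\theta)$ be a descent datum. For $\xi,\eta\in R$ put $\rho(\xi\eta^*)=(1\otimes\eta^*)\theta(1\otimes\xi)$. In a fibre, choose an orthonormal basis of $R_x$ and write $\theta=\sum\theta^{ij}\otimes e_{ij}$, so that $\rho(e_{ji})=\theta^{ij}$. The defining relation is equivalent to $\tau_{23}\theta_{12}=\theta_{12}\theta_{13}$, whose matrix entries are
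\[ \theta^{ij}\theta^{kl}=\delta_{il}\theta^{kj}. \]
Also $(\theta^{ij})^*=\theta^{ji}$. So $\rho$ is a representation of $K(R_x)$ on $Z_x$, and it is non-degenerate because $\theta$ is injective.

Norms and density are computed in the fibres. Hence $\rho$ is a non-degenerate, $C_0(X)$-linear, equivariant action of $K(R)$ on $Z$. It determines $\theta$, and morphisms of descent data are exactly the $K(R)$-linear morphisms. Now $R$ is an equivariant imprimitivity bimodule between $K(R)$ and $C_0(X)$. So $Z\mapsto R^*\otimes_{K(R)}Z$ is inverse to $E\mapsto E\otimes R$.}}

\block{\Def{A regular bundle is an object $R$ of $\Hcal(G)$ with a non-degenerate action of $C_0(G)$ by adjointable operators, which is $C_0(X)$-linear through $r$, and such that:
\begin{itemize}
\item the induced action of $C_0(G^x)$ on $R_x$ is faithful for all $x$;
\item $g(\psi v)=\psi(g^{-1}\,\cdot\,)\,gv$ for $\psi\in C_0(G^{s(g)})$ and $v\in R_{s(g)}$.
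\end{itemize}
The groupoid $G$ is admissible if it has a regular bundle.}

If $\lambda$ is a Haar system, the field $L^2(G^x,\lambda^x)$ is a regular bundle whenever it is countably generated. So every second countable groupoid with a Haar system is admissible, as are all \'etale groupoids and all spaces in the sense fixed above.}

\subsection{Tannakian $C^*$-categories}

\block{\label{atlas}For a tensor functor $F:\Tgo\to\Hcal(Y)$, with $Y$ a space, we write $F_y$ for its fibre at $y\in Y$.

\Def{Let $\Tgo$ be a $\sigma$-complete tensor category. An atlas of $\Tgo$ consists of a space $X$, a tensor functor $\omega:\Tgo\to\Hcal(X)$, a cover $R\in\Tgo$, and linear maps
\[ \omega(E)\to\Tgo(R,E\otimes R),\qquad\eta\mapsto t_\eta, \]
subject to the following conditions.
\begin{itemize}
\item[(A1)] $t_{\omega(f)\eta}=(f\otimes1)t_\eta$, \ $t_{\eta\otimes\eta'}=(1\otimes t_{\eta'})t_\eta$, \ and \ $t_\eta^*t_{\eta'}=t_{\scal{\eta}{\eta'}}$.
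\item[(A2)] For each $E$, the $t_\eta$ with $\eta\in\omega(E)$ span $E\otimes R$.
\item[(A3)] $|\scal{\xi}{\eta(x)}|\leqslant\|(\xi^*\otimes1)\,\omega_x(t_\eta)\|$ for all $x\in X$, $\xi\in\omega_x(E)$ and $\eta\in\omega(E)$.
\end{itemize}
A tensor category is Tannakian if it is $\sigma$-complete and has an atlas.}

By theorem \ref{unique}, being Tannakian is a property of the tensor category.

For $E=\one$, conditions (A1) and (A2) show that $\beta\mapsto t_\beta$ is a $*$-homomorphism from $C_0(X)$ to $\Tgo(R,R)$. In general they give $\|t_\eta\|\leqslant\|\eta\|$ and $t_{\eta\beta}=t_\eta t_\beta=(1\otimes t_\beta)t_\eta$.

For $\Ecal\in\Hcal(X)$, let $\Ecal\otimes_XR$ be the image under $L$ of the module $\Ecal\otimes_{C_0(X)}\Yon(R)$. This is functorial in $\Ecal$. Conditions (A1) and (A2) then express Fell's absorption principle: they give a natural and monoidal unitary
\[ \omega(E)\otimes_XR\simeq E\otimes R. \]
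Condition (A3) says that $R$ has full support. For $E=\one$ it implies $\omega_x(R)\neq0$.}

\block{\label{canonical}\Prop{If $R$ is a regular bundle over $G$, then $\Hcal(G)$ has an atlas formed by the forgetful functor $\omega$ and $R$. In it, $(\xi^*\otimes1)t_\eta$ is the action on $R$ of the bounded continuous function $a\mapsto\scal{\xi(r(a))}{a\eta(s(a))}$ on $G$.}

\Dem{$R$ is a cover by lemma \ref{cover}. For $\eta\in\omega(E)$, the map $\tilde\eta:a\mapsto a\eta(s(a))$ is a bounded continuous section of $r^*E$. It is thus an adjointable operator $C_0(G)\to r^*E$. Put
\[ t_\eta=\tilde\eta\otimes1:R\to r^*E\otimes_{C_0(G)}R=E\otimes R. \]
This is equivariant because $\tilde\eta(ga)=g\tilde\eta(a)$, and it has the stated coefficients. The identities (A1) hold pointwise on $G$. The sections $\tilde\eta$ take every value in each fibre of $r^*E$, which gives (A2). Since $C_0(G^x)$ acts faithfully on $R_x$, the right side of (A3) is the supremum over $G^x$ of the modulus of a coefficient. The left side is its value at the unit $x$.}}

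\subsection{Isomorphisms between fibre functors}

\block{\label{total}In this subsection $\Tgo$ is a Tannakian category with a fixed atlas. We consider a space $Y$ and a tensor functor $F:\Tgo\to\Hcal(Y)$ such that all the fibres $F_y(R)$ are non-zero. By (A2) and theorem \ref{autocont},
\begin{equation}\label{eqtotal}
\text{the ranges of the }F_y(t_\eta)\text{ are total in }F_y(E)\otimes F_y(R).
\end{equation}
For $\xi\in F(E)$ and $\eta\in\omega(E)$, define the operator
\[ c(\xi,\eta)=(\xi^*\otimes1)F(t_\eta) \]
on $F(R)$. Let $\Qcal_F$ be the $C^*$-algebra generated by all these operators. Everything below also applies to $F_y$ and $\omega_x$, regarded as functors over a point.}

\block{\label{characters}\Lem{$\Qcal_F$ is commutative. Every character $p$ of it determines points $y\in Y$ and $x\in X$, and a natural and monoidal family of contractions $u_E:\omega_x(E)\to F_y(E)$, such that
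\[ p(c(\xi,\eta))=\scal{\xi(y)}{u_E\,\eta(x)}. \]}

\Dem{From (A1) we get
\begin{equation}\label{eqmult}
c(\xi,\omega(f)\eta)=c(F(f)^*\xi,\eta),\qquad c(\xi\otimes\xi',\eta\otimes\eta')=c(\xi',\eta')\,c(\xi,\eta).
\end{equation}
Taking $f=\tau$ shows that the operators $c(\xi,\eta)$ commute with each other. Next, for $\eta\in\omega(E)$ and $\eta'\in\omega(E')$ we have
\[ t_{\eta'}t_\eta^*=(1\otimes t_\eta^*)(\tau\otimes1)(1\otimes t_{\eta'}):E\otimes R\to E'\otimes R. \]
Indeed, by (A1) both sides give $t_{\eta'\scal{\eta}{\zeta}}$ when composed with $t_\zeta$, and the $t_\zeta$ span. Applying $F$ and taking coefficients gives $c(\xi',\eta')c(\xi,\eta)^*=c(\xi,\eta)^*c(\xi',\eta')$. So $\Qcal_F$ is commutative.

For $E=\one$, the formula $\alpha\otimes\beta\mapsto c(\bar\alpha,\beta)$ defines a $*$-homomorphism $C_0(Y\times X)\to\Qcal_F$. By (\ref{eqmult}) we have $c(\xi\alpha,\eta\beta)=c(\alpha,\beta)c(\xi,\eta)$. So $p$ is non-zero on $C_0(Y\times X)$, and it is evaluation there at some point $(y,x)$. Choosing $\alpha,\beta$ with value $1$ at $y,x$ and with small supports, we obtain
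\[ |p(c(\xi,\eta))|\leqslant\|\xi(y)\|\,\|\eta(x)\|. \]
This defines $u_E$. It is natural and monoidal by (\ref{eqmult}), and $u_\one=1$.}}

\block{\label{unitary}The next lemma is the source of local compactness.

\Lem{In lemma \ref{characters}, if $u_R\neq0$ then every $u_E$ is unitary.}

\Dem{The adjoint family $u^*$ is also natural and monoidal. Let $(\Phi,v)$ be either $(\omega_x,u^*u)$ or $(F_y,uu^*)$. Then $v$ is a positive monoidal endomorphism of $\Phi$ with $v_R\neq0$, and we must show that $v_E=1$. Let $c$ now denote the coefficients of $\Phi$.

Naturality with respect to $t_\eta$ reads $(v_E\otimes v_R)\Phi(t_\eta)=\Phi(t_\eta)v_R$. Hence
\[ v_R\,c(v_E\xi,\eta)=c(\xi,\eta)\,v_R. \]
Both coefficients are normal operators. The Fuglede--Putnam theorem, followed by taking adjoints, gives
\[ c(v_E\xi,\eta)\,v_R=v_R\,c(\xi,\eta). \]
These two identities show that $c(\xi,\eta)$ commutes with $v_R^2$, and hence with $v_R$. The second one then becomes $c(\zeta,\eta)v_R=0$, where $\zeta=v_E\xi-\xi$.

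By normality we also have $c(\zeta,\eta)^*v_R=0$. That is, $\Phi(t_\eta)^*(\zeta\otimes v_Rk)=0$ for all $\eta$ and all $k\in\Phi(R)$. By (\ref{eqtotal}), $\zeta\otimes v_Rk=0$. As $v_R\neq0$, we conclude that $\zeta=0$.}}

\block{\label{counit}Let $P(F)$ be the set of triples $(y,x,u)$, where $u:\omega_x\to F_y$ is an isomorphism of tensor functors.

\Lem{Every $(y,x,u)\in P(F)$ comes from a character of $\Qcal_F$, and this character factors through the action of $\Qcal_F$ on $F_y(R)$.}

\Dem{Conjugation by $u_R$ turns the action of $c(\xi,\eta)$ on $F_y(R)$ into the coefficient $c(u_E^*\xi(y),\eta)$ of $\omega_x$. So it suffices to show that $c(\xi,\eta)\mapsto\scal{\xi}{\eta(x)}$ extends to a character of $\Qcal_{\omega_x}$. By weak$^*$ compactness, it is enough to approximate this map by characters for finitely many sections $\eta_i\in\omega(E_i)$ at a time.

Put $E=\one\oplus\bigoplus E_i$ and $\eta=(\beta_0,(\eta_i))$, where $\beta_0(x)=1$. Let $\beta$ be supported in a small neighbourhood of $x$, with $0\leqslant\beta\leqslant1=\beta(x)$. By (A3), $\|c(\eta(x),\eta\beta)\|\geqslant\|\eta(x)\|^2$. So some character of $\Qcal_{\omega_x}$, given by a point $x'$ and contractions $u'$, satisfies
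\[ \beta(x')\,|\scal{\eta(x)}{u'_E\eta(x')}|\geqslant\|\eta(x)\|^2. \]
As the support of $\beta$ shrinks, $x'\to x$ and $\|\eta(x')\|\to\|\eta(x)\|$. Hence $u'_E\eta(x')-\kappa\,\eta(x)\to0$ for suitable scalars $\kappa$ of modulus one. The first component shows that $\kappa\to1$, since $u'_\one=1$. Thus $u'_{E_i}\eta_i(x')\to\eta_i(x)$, as required.}}

\block{\label{Pspace}Give $P(F)$ the weakest topology for which the functions $\scal{\xi(y)}{u_E\eta(x)}$ are continuous.

\Prop{$P(F)$ is a space, and $C_0(P(F))$ is the ideal of $\Qcal_F$ generated by the coefficients with $E=R$. This ideal acts non-degenerately on $F(R)$. Its action on $F_y(R)$ is a faithful representation of $C_0(P(F)_y)$, where $P(F)_y$ is the fibre over $y$. The projections to $X$ and $Y$ are continuous, and $P(F)\to Y$ is an open surjection.}

\Dem{By lemmas \ref{characters}, \ref{unitary} and \ref{counit}, $P(F)$ is the set of characters that are non-zero on some coefficient with $E=R$. It is therefore the spectrum of the stated ideal, and is locally compact Hausdorff. It is $\sigma$-compact because $F(R)$ and $\omega(R)$ are countably generated. The projections are continuous because they come from the homomorphism $C_0(Y\times X)\to\Qcal_F$.

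Suppose that $k\in F_y(R)$ is killed by all the $c(\xi,\eta)^*$ with $E=R$. Then $\xi(y)\otimes k=0$ for all $\xi\in F(R)$, by (\ref{eqtotal}). So $k=0$, and the ideal acts non-degenerately.

Let $\psi\in C_0(P(F))$, and let $\psi_y$ be its action on $F_y(R)$. If $\psi_y\neq0$, some character factoring through this action is non-zero on $\psi$. Such a character is a point of $P(F)_y$. Conversely, if $\psi$ is non-zero somewhere on $P(F)_y$, then $\psi_y\neq0$ by lemma \ref{counit}. This proves the claim about the fibres, and shows that $P(F)_y$ is non-empty. It also shows that the image of $\{\psi\neq0\}$ in $Y$ is $\{y\mid\psi_y\neq0\}$. This set is open, because $y\mapsto\|\psi_y\,k(y)\|$ is continuous for every section $k$.}}

\block{\label{principal}A \emph{principal $G$-bundle} over $Y$ is a space $P$ with a continuous right action of $G$ and an invariant open surjection $P\to Y$, such that $P\times_XG\to P\times_YP$, $(p,g)\mapsto(p,pg)$, is a homeomorphism.

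\Prop{$G=P(\omega)$ is a groupoid over $X$, and $P(F)$ is a principal $G$-bundle over $Y$ for composition of isomorphisms. The map $((y,x,u),v)\mapsto u_Ev$ is continuous from $P(F)\times_X\omega(E)$ to the total space of $F(E)$.}

\Dem{In a continuous field of Hilbert spaces, a net lying over a convergent net of base points converges to a vector as soon as its norms, and its inner products with all sections, converge to those of that vector. The $u_E$ are unitary and their coefficients are continuous on $P(F)$. Hence both $u_Ev$ and $u_E^*v$ are jointly continuous.

It follows that the coefficients of identities, inverses and composites of isomorphisms depend continuously on the data. So the groupoid operations, the action, and the map $(u,u')\mapsto u^{-1}u'$ are continuous. The rest is proposition \ref{Pspace}.}}

\block{\label{recover}\Prop{For the atlas of $\Hcal(G)$ given by a regular bundle $R$, the map $g\mapsto(r(g),s(g),g)$ is an isomorphism of topological groupoids from $G$ to $P(\omega)$.}

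\Dem{By proposition \ref{canonical}, $\Qcal_\omega$ is a subalgebra of $C_b(G)$, and evaluation at $g$ is the character attached to $(r(g),s(g),g)$. By proposition \ref{Pspace}, it suffices to show that the coefficients of $R$ generate $C_0(G)$.

If $\psi,\chi\in C_c(G)$, then $c(\psi\xi,\chi\eta)$ vanishes outside the compact set $\mathrm{supp}(\psi)\,\mathrm{supp}(\chi)^{-1}$. By non-degeneracy, all coefficients of $R$ therefore lie in $C_0(G)$. They have no common zero, and they separate arrows with different ranges or different sources.

Let $g\neq g'$ both go from $x$ to $y$. Choose a non-zero $\chi\in C_c(G^x)$ such that $g\,\mathrm{supp}(\chi)$ and $g'\,\mathrm{supp}(\chi)$ are disjoint. By faithfulness there is a non-zero $v\in\chi R_x$, and then $gv\perp g'v$. So some coefficient separates $g$ from $g'$. The Stone--Weierstrass theorem concludes the proof.}}

\subsection{The duality theorem}

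\block{\label{associated}A \emph{generalized morphism} from $G'$ to $G$ is a principal $G$-bundle $P$ over the unit space $X'$ of $G'$, with a commuting continuous left action of $G'$. Morita equivalences are the invertible generalized morphisms.

For $E\in\Hcal(G)$, let $F_P(E)=P\times_GE$ be the usual associated bundle over $G'$ (see \cite{LeGall}). It has enough continuous sections, by the theorem of Douady and dal Soglio-H\'erault \cite[appendix C]{FD}.

It is also countably generated. Let $(\eta_j)$ generate $E$, and write $x(p)$ and $y(p)$ for the images of $p\in P$ in $X$ and $X'$. For each $j$ and $n$, every point of $P$ has a neighbourhood on which $[p,\eta_j(x(p))]$ is within $1/n$ of $\xi(y(p))$, for a single section $\xi$. Countably many such neighbourhoods cover $P$, and the sections so obtained are total in every fibre.

Thus $F_P:\Hcal(G)\to\Hcal(G')$ is a tensor functor. It is non-degenerate by lemma \ref{cover}. Composition of generalized morphisms corresponds to composition of these functors.}

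\block{\label{main}\Th{\begin{enumerate}
\item A tensor category is equivalent to $\Hcal(G)$ for some admissible groupoid $G$ if and only if it is Tannakian.
\item Let $G$ be admissible and let $G'$ be any groupoid. Then $P\mapsto F_P$ is an equivalence from the groupoid of generalized morphisms $G'\to G$ to the groupoid of non-degenerate tensor functors $\Hcal(G)\to\Hcal(G')$.
\item Two admissible groupoids are Morita equivalent if and only if their tensor categories of Hilbert bundles are equivalent.
\end{enumerate}}

\Dem{1. One direction is proposition \ref{canonical}. Conversely, let $\Tgo$ have an atlas, and put $G=P(\omega)$. By proposition \ref{principal}, $G$ is a groupoid and $\omega$ lifts to a tensor functor $\omega:\Tgo\to\Hcal(G)$.

\emph{$\omega(R)$ is a regular bundle.} By proposition \ref{Pspace}, $C_0(G)$ acts on it non-degenerately, and $C_0(G^x)$ acts faithfully on the fibre at $x$. The action is equivariant, because naturality of $g$ gives $g\,c(\xi,\eta)\,g^{-1}=c(g\xi,\eta)$ for $\xi\in\omega_{s(g)}(E)$.

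Write $t^G$ for the maps of the corresponding atlas of $\Hcal(G)$. By non-degeneracy, every element of $\Qcal_\omega$ acts on $\omega(R)$ as the bounded function that it defines on $G$. Comparing coefficients, we get
\[ \omega(t_\eta)=t^G_\eta\qquad\text{for }\eta\in\omega(E). \]

\emph{$\omega$ is faithful.} If $\omega(f)=0$, then $(f\otimes1)t_\eta=0$ for all $\eta$. So $f\otimes1_R=0$ by (A2), and $f=0$ because $R$ is a cover.

\emph{$\omega$ is full.} Let $S:\omega(E)\to\omega(E')$ be a morphism of $\Hcal(G)$. By \ref{atlas}, $S\otimes_XR$ is a morphism $S^\sharp:E\otimes R\to E'\otimes R$ of $\Tgo$ with $S^\sharp t_\eta=t_{S\eta}$. We have
\[ \omega(S^\sharp)\,t^G_\eta=t^G_{S\eta}=(S\otimes1)\,t^G_\eta, \]
so $\omega(S^\sharp)=S\otimes1$. By faithfulness, $S^\sharp$ is a morphism of descent data. Hence $S^\sharp=f\otimes1$ for some $f$, and $\omega(f)=S$.

\emph{$\omega$ is essentially surjective.} Let $\Ecal\in\Hcal(G)$ and put $Z=\Ecal\otimes_XR$. This object is spanned by morphisms $z_\eta:R\to Z$, for $\eta\in\Ecal$, with $z_\eta^*z_{\eta'}=t_{\scal{\eta}{\eta'}}$. By theorem \ref{autocont}, the $\omega(z_\eta)$ span $\omega(Z)$. They have the same inner products as the $t^G_\eta$, which span $\Ecal\otimes\omega(R)$. So there is a unitary
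\[ \omega(Z)\simeq\Ecal\otimes\omega(R) \]
in $\Hcal(G)$. The right side is an $\omega(R)$-descent datum. As $\omega$ is fully faithful, this makes $Z$ into an $R$-descent datum, which is isomorphic to $E\otimes R$ for some $E\in\Tgo$. Then $\omega(E)$ and $\Ecal$ give isomorphic $\omega(R)$-descent data. They are isomorphic by lemma \ref{cover}, and unitarily so by polar decomposition.

\medskip

2. Use the atlas of $\Hcal(G)$ given by a regular bundle $R$. Let $F:\Hcal(G)\to\Hcal(G')$ be non-degenerate. All fibres of $F(R)$ are non-zero, by lemma \ref{cover}. Write $P(F)$ for the space attached to the composite of $F$ with the forgetful functor to $\Hcal(X')$. By propositions \ref{principal} and \ref{recover}, it is a principal $G$-bundle over $X'$.

An arrow $g'$ of $G'$ is an isomorphism $F_{s(g')}\to F_{r(g')}$. So $G'$ acts continuously on $P(F)$ by composition, and $P(F)$ is a generalized morphism. It is functorial in $F$.

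The map $[(y,x,u),v]\mapsto u_Ev$ from $P(F)\times_GE$ to $F(E)$ is continuous, equivariant and unitary on each fibre. It is natural and monoidal in $E$. Hence $F_{P(F)}\simeq F$, naturally in $F$.

In the other direction, for a generalized morphism $P$, the map
\[ p\mapsto\big(y(p),\,x(p),\,v\mapsto[p,v]\big) \]
is a continuous map $P\to P(F_P)$ over $X'$, equivariant for both actions and natural in $P$. Like every morphism of principal bundles, it is a homeomorphism. So the two constructions are inverse equivalences.

\medskip

3. Covers are defined in terms of the tensor category alone, so an equivalence is non-degenerate. By the second part, mutually inverse equivalences come from mutually inverse generalized morphisms. The converse follows from \ref{associated}.}}

\block{We end with the main special cases.

For spaces one can take $R=\one$. The second part then says that tensor functors $\Hcal(X)\to\Hcal(Y)$ are the same as continuous maps $Y\to X$. This is a categorical form of Gelfand duality.

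For a second countable group, it says that every non-degenerate tensor functor from separable unitary representations to separable Hilbert spaces is isomorphic to the forgetful functor, whose automorphism group is $G$. The last assertion is Tatsuuma's theorem. Non-degeneracy cannot be omitted: as observed in \cite{Htoward}, for an infinite discrete group the closed span of the finite dimensional subrepresentations is a tensor functor that kills the regular representation.

For an \'etale groupoid, $\Hcal(G)$ is the countably generated part of the category of Hilbert spaces over the topos of $G$-equivariant sheaves. For these toposes, theorem \ref{main} is the non-boolean reconstruction theorem that motivated \cite{Hcomplete}, together with a description of the categories that occur.}

\end{document}
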